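\documentclass{iopart}

\usepackage{iopams}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\proof{\noindent\emph{Proof.}\ }
\def\qed{\hfill$\square$\medskip}
\def\E{\mathbb{E}}
\def\F{\mathbb{F}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\one{\mathbf{1}}
\def\Ent{\mathrm{Ent}}
\def\Scav{{\cal S}}
\def\Lit{{\cal A}}

\begin{document}

\title{Sharp mosaic length and activated relaxation under amorphous
  boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Simulations with amorphous boundary conditions suggest that, on
  cooling, the overlap of a cavity drops more and more abruptly at the
  point-to-set length, and that this length controls the bulk
  correlation time. We prove both statements for a fixed short-range
  Hamiltonian in every dimension $d\ge2$: a plaquette model with
  $p$-state spins and random coefficients. As $T\to0$, the overlap at
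  the centre of a simplex-shaped cavity tends to a step located
  exactly at $\xi=d\log p/s$, where $s$ is the entropy per site. The
  correlation time of the bulk, and of cavities larger than $\xi$, is
  $\exp(\xi^{d-1})$ up to powers of $\log\xi$ in the exponent. No Kac
  or many-state limit is taken.
\end{abstract}

\section{Introduction}

A supercooled liquid slows down by many orders of magnitude while its
two-point correlations hardly change. Amorphous boundary conditions
(ABCs) were devised to expose the order that may be responsible
\cite{BB04}. An equilibrium configuration is frozen outside a cavity
of size $R$, and one measures the overlap $q$, at the centre, between
the original and the re-equilibrated configuration. The size at which
$q$ decays is the point-to-set length $\xi_s$.

Cavagna, Grigera and Verrocchio \cite{CGV10} discussed two numerical
findings for soft spheres. The first is static: on cooling, $\xi_s$
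grows and the decay of $q$ sharpens into a compressed exponential
\cite{BBCGV08}. The second is dynamic: the correlation time $\tau$ of
the cavity increases with $R$ and reaches its bulk value near $\xi_s$.
(The second finding turned out to depend on the use of swap moves
\cite{CGV12}.) Both were read as blurred versions of the mosaic
scenario of random first-order theory (RFOT) \cite{KTW89,BB04}. In its
sharp form \cite{CGV12}, this scenario makes three predictions. The
overlap jumps at the length $\xi$ where the entropy of the cavity
balances a surface cost of order $R^\theta$. The correlation time jumps
to its bulk value at the same length. In the bulk,
$\log\tau\sim\xi^\psi$.

As far as we know, this scenario has not been established for any
fixed short-range Hamiltonian. A step in the overlap has been derived
when the interaction range or the number of states per site is sent to
infinity, and it is strongly rounded away from that limit
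\cite{FM07,MS07,FPR08}. The general theorem of Montanari and Semerjian
\cite{MS06} places $\tau$ only between $\xi_s$ and $\exp(\xi_s^d)$, up
to constants. For plaquette models \cite{NM99}, cavities were analysed
in \cite{JG05}, and several static lengths were bounded rigorously in
\cite{CFMT17}. For the triangular plaquette model and its analogues in
higher dimension, Bartholdi, Hartarsky and Mitrofanov \cite{BHM26}
recently placed the inverse spectral gap between $\exp(\beta^2/C)$ and
$\exp(e^{C\beta})$, up to constants.

Here we prove all three predictions, with $\theta=\psi=d-1$, for a
version of that model with $p$-state spins and random coefficients. The
length $\xi$ is obtained with its exact prefactor, and $\log\tau$ up to
logarithmic factors. The dynamic result concerns the autocorrelation of
a typical spin, which is the quantity measured in simulations. The
length diverges only at $T=0$, in keeping with the absence of a glass
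phase in binary models with independent plaquettes \cite{YLPK26}.

The choice of model owes much to coding theory. Spatially varying
constraints have been proposed there as a way to avoid the logarithmic
barriers of uniform fractal models \cite{RKTY25,Yan26}, and specially
constructed codes with barriers of order $R^{d-1}$ are known
\cite{LWH23}. Our static transition is also a relative of the decoding
transitions of noisy random circuits \cite{GKHJF21,NRG25}. We use none
of the results of these works.

Sec.~\ref{sec:model} introduces the model under ABCs. We treat the
statics in sec.~\ref{sec:statics} and the dynamics in
sec.~\ref{sec:dynamics}, and conclude in sec.~\ref{sec:conclusions}.

\section{The model under amorphous boundary conditions}
\label{sec:model}

Fix $d\ge2$ and an odd prime $p$. Each site $x\in\Z^d$ carries a spin
$\sigma_x\in\F_p$. The plaquette variables and the Hamiltonian are
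\begin{equation}
  n_x=(A\sigma)_x=\sigma_x-\sum_{i=1}^d a_{x,i}\,\sigma_{x-e_i},
  \qquad H=\sum_x\one[n_x\ne0].
  \label{eq:model}
\end{equation}
The quenched coefficients $a_{x,i}$ are independent and uniform on
$\F_p\setminus\{0\}$. For $p=3$ they are random signs. A plaquette with
$n_x\ne0$ is a \emph{defect}.

To construct the equilibrium state $\mu$, draw the $n_x$ independently
with law $\pi(v)\propto e^{-\beta\one[v\ne0]}$. Then choose $\sigma$
uniformly (by Haar measure) among the solutions of $A\sigma=n$.
Solutions exist by recursion in any orthant and compactness. Adding a
finitely supported field $\phi$ maps the solutions for $n$ onto those
for $n+A\phi$, so $\mu$ is a Gibbs state of $H$. The thermodynamics is
that of free defects, whatever the coefficients. The defect density
and the entropy per site are
\begin{equation}
  c=\frac{(p-1)e^{-\beta}}{1+(p-1)e^{-\beta}},\qquad
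  s=\log\left[1+(p-1)e^{-\beta}\right]+\beta c .
\end{equation}
The length that will govern everything is
\begin{equation}
  \xi=\frac{d\log p}{s}\sim\frac{d\log p}{p-1}\,\frac{e^\beta}{\beta}.
  \label{eq:xi}
\end{equation}
All limits below are for $\beta\to\infty$, and all estimates are for
$\beta$ large enough. Implied constants may depend on $d$, $p$ and the
fixed parameters $\lambda$, $\epsilon$ of the theorems. We write $\E$
for the average over all randomness and $\E_a$ for the average over the
coefficients alone.

\subsection{Overlap and time correlation}

We compare two spins through the function
\begin{equation}
  \eta(v)=\frac{p\,\one[v=0]-1}{p-1}
  =\frac1{p-1}\sum_{k=1}^{p-1}e^{2\pi\rmi kv/p}.
\end{equation}
Draw $\sigma$ from $\mu$, and obtain the replica $\sigma'$ by
re-equilibrating a finite cavity $\Lambda$ with the outside frozen. With
$f_k=e^{2\pi\rmi k\sigma_x/p}$, the overlap at $x$ is
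\begin{equation}
  q_\Lambda(x)=\E\,\eta(\sigma'_x-\sigma_x)
  =\frac1{p-1}\sum_{k=1}^{p-1}\E\,
  \big|\mu(f_k\,|\,\sigma_{\Lambda^c})\big|^2 .
  \label{eq:overlap}
\end{equation}
The second form is the point-to-set correlation \cite{MS06,CGV10}. It
shows that $0\le q\le1$ and, by Jensen's inequality, that $q$ cannot
increase when the cavity is enlarged. Also, $q$ is unchanged when
$\Lambda$ and $x$ are translated together.

We use heat-bath dynamics, started from $\mu$: each spin of $\Lambda$
is redrawn from its conditional law at rate one. The choice
$\Lambda=\Z^d$ is the bulk. At a given site $x$ we set
\begin{eqnarray}
  C_\Lambda(t)=\E\,\eta\big(\sigma_x(t)-\sigma_x(0)\big),\nonumber\\
  \tau_\Lambda=\inf\{t\ge0:\ C_\Lambda(t)-C_\Lambda(\infty)\le1/2\}.
  \label{eq:tau}
\end{eqnarray}
By reversibility $C_\Lambda$ is nonnegative and nonincreasing. For a
finite cavity it tends to $q_\Lambda(x)$.

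\subsection{Differences between configurations}

Write $|x|=\sum_ix_i$, and let $x\le y$ denote the coordinatewise
order. For a finitely supported $w$, let $\phi[w]$ be the unique
solution of $A\phi=w$ that vanishes outside a translate of
$\N^d=\{0,1,\ldots\}^d$. It is computed recursively, and its value at
$x$ depends only on coefficients at sites $\le x$. Every finitely
supported $\phi$ equals $\phi[A\phi]$.

A site is \emph{active} if $\phi_x\ne0$. Two sites are adjacent if they
belong to a common plaquette, so each site has $D=d(d+1)$ neighbours. A
\emph{cluster} is a connected component of the active sites. No
plaquette touches two clusters. Distances are measured in the maximum
norm.

\begin{lemma}\label{lem:corners}
  Every finite cluster of $\phi$ touches at least $d+1$ plaquettes with
  $(A\phi)_y\ne0$.
\end{lemma}

\proof Take a site $x$ of the cluster with $x_i$ maximal. The only
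active member of the plaquette $y=x+e_i$ is $y-e_i$. Take a site $y$
with $|y|$ minimal. The only active member of the plaquette $y$ is $y$
itself. These $d+1$ plaquettes have $(A\phi)_y\ne0$. They are distinct
because their active members occupy different positions. \qed

A character of the spins has zero mean under $\mu$ unless it is a
finite combination of plaquette variables. Lemma~\ref{lem:corners}
holds equally for the transpose of $A$, so such a combination involves
at least $d+1$ spins. Hence any $d$ spins are independent and uniform:
\emph{the spin--spin correlation vanishes at every temperature.}

\subsection{Propagation along a line}

The randomness of the coefficients enters through one calculation. A
\emph{segment} in direction $i$ is a set $\{y+e_i,\ldots,y+ke_i\}$ with
$k\ge1$. Its \emph{end} is $y+ke_i$. A site $x$ is \emph{kicked} in
direction $i$ if $x-e_j$ is active for some $j\ne i$.

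\begin{lemma}\label{lem:line}
  Fix $w$ and a segment, and let $\phi=\phi[w]$. Condition on the
  coefficients at all sites off the segment. This determines $\phi_y$
  and the kicked sites of the segment. Let $z$ be its end.

  (i) If $\phi_y\ne0$, then $\Pr(\phi_z=0)\le1/2$.

  (ii) If at least $h$ sites of the segment are kicked, then
  $|\E_a\eta(\phi_z)|\le2^{-h}$, and hence
  $\Pr(\phi_z=0)\le(1+2^{1-h})/p$.
\end{lemma}

\proof For $x$ on the segment and $j\ne i$, neither $y$ nor $x-e_j$
lies above a site of the segment. Their values are therefore determined.
Along the segment,
\begin{equation}
  \phi_x=a_{x,i}\,\phi_{x-e_i}+g_x,\qquad
  g_x=w_x+\sum_{j\ne i}a_{x,j}\,\phi_{x-e_j},
\end{equation}
and the variables $a_{x,i}$ and $g_x$ are all independent.

For a random element $X$ of $\F_p$ put $b(X)=\E_a\eta(X)$, so that
$-1/(p-1)\le b\le1$. The law of $a_{x,i}X$ is $b(X)$ times the point
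mass at zero plus $1-b(X)$ times the uniform law. It follows that
$b(\phi_x)=b(\phi_{x-e_i})\,b(g_x)$, and so
\begin{equation}
  b(\phi_z)=\eta(\phi_y)\prod_x b(g_x).
\end{equation}
The product lies in $[-1/(p-1),1]$. If $\phi_y\ne0$ this gives
$b(\phi_z)\le(p-1)^{-2}$, that is, $\Pr(\phi_z=0)\le1/(p-1)$. At a
kicked site $\Pr(g_x=0)\le1/(p-1)$, so $|b(g_x)|\le1/(p-1)$. Thus
$|b(\phi_z)|\le(p-1)^{-h}$, which gives (ii). \qed

The lemma holds for every $w$. We shall apply it while revealing the
coefficients in an order compatible with $\le$.

\section{Results: statics}
\label{sec:statics}

The cavity shape adapted to (\ref{eq:model}) is the simplex
$\Lambda_R=\{x\in\N^d:|x|<R\}$. Its centre is
$o_R=\lfloor R/(d+1)\rfloor(1,\ldots,1)$. Let $\Scav$ be the entropy of
the cavity, averaged over the boundary and the coefficients.

\begin{theorem}\label{thm:statics}
  Let $\beta\to\infty$ with $R/\xi\to\lambda\in(0,\infty)$. If
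  $\lambda<1$, then $q_{\Lambda_R}(x)\to1$ uniformly in $x\in\Lambda_R$.
  If $\lambda>1$, then $q_{\Lambda_R}(o_R)\to0$. Moreover,
  \begin{equation}
    \frac{\Scav}{s\,|\Lambda_R|}\to\max\left(0,1-\frac1\lambda\right).
    \label{eq:entropy}
  \end{equation}
\end{theorem}

By monotonicity, a spherical cavity is frozen if it fits inside a
simplex of size $(1-\epsilon)\xi$. Its central overlap tends to zero if
it contains a concentric simplex of size $(1+\epsilon)\xi$. So for
spheres $\xi_s$ is of order $\xi$, whichever threshold in $(0,1)$ is
used to define it.

The proof has the structure of the mosaic argument. We identify the
region that rearranges, bound the entropy it supplies, and bound the
surface cost it must pay. Throughout this section $s$ is of order
$1/R$, $c$ is of order $1/(\beta R)$, and $\log R\sim\beta$.

\subsection{The cavity in terms of defects}

The plaquettes touching $\Lambda_R$ form the set
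$\Delta=\Lambda_{R+1}$. Let $\Gamma=\{x\in\N^d:|x|=R\}$ be its slanted
face. Counting sites gives $|\Gamma|/|\Delta|=d/(R+d)$.

Call a field $w$ supported in $\Delta$ \emph{neutral} if $\phi[w]$
vanishes on $\Gamma$. Then $\phi[w]$ is supported in $\Lambda_R$. The
neutral fields are thus exactly the changes of plaquette variables that
the cavity can produce.

From now on $n$ and $n'$ denote the plaquette variables of $\sigma$ and
$\sigma'$ in $\Delta$. Put $Y=\phi[n]|_\Gamma$. Under ABCs, $n'$ is drawn
from the product law conditioned on having the same $Y$ as $n$. Each of
$n$ and $n'$ separately has the product law and is independent of $a$.
The difference $w=n'-n$ is neutral, and $\sigma'-\sigma=\phi[w]$.

Write $\Ent$ for Shannon entropy. Then $\Scav=\Ent(n\,|\,Y,a)$. Since
$Y$ takes at most $p^{|\Gamma|}$ values,
\begin{equation}
  \Scav\ge\max(0,s-\kappa)\,|\Delta|,\qquad \kappa=\frac{d\log p}{R+d}.
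  \label{eq:lower}
\end{equation}
Note that $\kappa/s\to1/\lambda$. The task is to show that this
counting bound is attained.

The mutual information between the coefficients and the pair of
replicas is
\begin{equation}
  I=I(a;n,n')=\Ent(n'|n)-\Scav\le s|\Delta|=O(R^{d-1}).
  \label{eq:info}
\end{equation}
Here we used the independence of $a$ and $n$, and
$\Ent(n'|n,a)=\Scav$. We shall also use the Gibbs variational
inequality in the following form. If $\E\,e^{G(X,z)}\le1$ for every
fixed $z$, then $\E\,G(X,Z)\le I(X;Z)$. In particular,
\begin{equation}
  \E_a\,e^{G(a,w)}\le1\ \mbox{ for every fixed }w
  \quad\Longrightarrow\quad \E\,G(a,n'-n)\le I .
  \label{eq:transfer}
\end{equation}
This transfers estimates for fixed $w$ to the actual replicas.

\subsection{The rearranging region}

Set $B=\lceil\beta^{4d}\rceil$ and $h=2^{-d}B$. A site $x$ is
\emph{thick} if, for every $i$, at least $h$ of the sites
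$x+e_i,\ldots,x+Be_i$ are kicked in direction $i$. Let $V$ be the set of
thick sites of $\phi[w]$. If $w$ is neutral, all active sites lie in
$\Lambda_R$, and it follows that $V\subset\Delta$.

Tile $\Z^d$ with blocks of side $B$. To the block $Q=[0,B)^d$ attach
\begin{equation}
  Q^*=[-B,2B)^d,\qquad Q^+=[5B,6B)^d,\qquad \widehat Q=[-B,7B)^d,
\end{equation}
and likewise for its translates. The block $Q$ is \emph{lit} if $Q^*$
contains at least $B$ active sites. It is \emph{full} if all its sites
are thick. A full block is lit, because its $B^{d-1}$ lines in direction
$1$ receive at least $h$ kicks each from within $Q^*$, and an active
site gives at most $d-1$ such kicks. We say that $Q$ \emph{fails} if $Q$
is lit and $Q^+$ is not full.

\begin{lemma}\label{lem:spread}
  For fixed $w$, and conditionally on the coefficients outside
  $\widehat Q$, the block $Q$ fails with probability at most
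  $e^{-2\beta^3}$.
\end{lemma}

\proof Take a box inside $\widehat Q$ and slice it by the hyperplanes
$x_j=\mathrm{const}$. Call the largest site of a slice its corner. We
first claim that
\begin{equation}
  \fl\Pr\big(\mbox{at least $k$ slices have active sites, fewer than
    $2^{-d}k$ corners are active}\big)\le e^{-2^{-d-2}k}.
  \label{eq:slices}
\end{equation}
Reveal the slices in increasing order, each one lexicographically. When
the first active site of a slice is found, join it to the corner by at
most $d-1$ consecutive segments. Their coefficients are still
unrevealed. By lemma~\ref{lem:line}(i), applied to each segment in
turn, the corner is active with conditional probability at least
$2^{1-d}$. Chernoff's bound gives (\ref{eq:slices}).

We now apply (\ref{eq:slices}) to $O(B^d)$ boxes, always with
$k\ge B^{1/d}\ge\beta^4$. The probability that any application goes
wrong is at most $e^{-2\beta^3}$. Suppose that none does, and that $Q$
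is lit. Then some coordinate $j$ takes at least $B^{1/d}$ values on the
active sites of $Q^*$.

First, let $i\ne j$ and $t\in[2B,7B)$. Use the box with $i$-range
$[-B,t]$ and other ranges $[-B,2B)$, sliced along $j$. It gives an
active site with $x_i=t$ and all other coordinates in $[-B,2B)$.

Second, let $t\in[2B,7B)$. Use the box with $j$-range $[-B,t]$ and other
ranges $[-B,3B)$, sliced along some $i\ne j$. By the first step, at
least $B$ of its slices have active sites. It therefore gives an active
site with $x_j=t$. Thus, in \emph{every} direction, each level in
$[2B,7B)$ contains an active site whose other coordinates lie in
$[-B,3B)$.

Finally, take $x\in Q^+$ and any direction $i$. Put $z=x-e_l$ for some
$l\ne i$. Use the box with $i$-range $(x_i,x_i+B]$ and $r$-range
$[-B,z_r]$ for $r\ne i$, sliced along $i$. All its $B$ slices have
active sites, so at least $h$ of the corners $z+e_i,\ldots,z+Be_i$ are
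active. They kick the corresponding sites $x+e_i,\ldots,x+Be_i$. Hence
$x$ is thick. \qed

Let $N$ be the number of failing blocks among those whose $Q^*$ meets
$\Delta$. For neutral $w$ no other block can be lit. Divide the blocks
into $8^d$ classes, in each of which the boxes $\widehat Q$ tile the
lattice. Reveal the boxes of one class in lexicographic order. For fixed
$w$, the number $N'$ of failures in that class satisfies
\begin{equation}
  \E_a\,e^{\beta^3N'}\le\big(1+e^{-\beta^3}\big)^{O(R^d)}\le2 .
\end{equation}
By (\ref{eq:info}) and (\ref{eq:transfer}), the actual replicas
therefore have
\begin{equation}
  \E N=O(R^{d-1}/\beta^3).
  \label{eq:failures}
\end{equation}

Let $\Lit$ be the set of lit blocks, and $U$ the set of sites of
$\Delta$ that lie in them. The map $Q\mapsto Q^+$ is injective, and it
sends lit blocks that do not fail to full blocks. Hence
\begin{equation}
  |U|\le|V|+B^dN .
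  \label{eq:UV}
\end{equation}

The set $\Lit$ has little entropy. Along a chain $Q,Q^+,Q^{++},\ldots$,
every maximal run of lit blocks ends with a failure. So $\Lit$ is
specified by the endpoints of at most $N$ runs. A random list of $k$
items from a set of size $R^{O(1)}$ has entropy $O(\beta(\E k+1))$, and
therefore
\begin{equation}
  \Ent(\Lit)=O(R^{d-1}/\beta^2).
  \label{eq:entlit}
\end{equation}

Almost nothing changes outside $U$. If a cluster with at least $B$ sites
contains the site $y$, or touches the plaquette $y$, then the block of
$y$ is lit. By lemma~\ref{lem:corners}, a smaller cluster touches three
plaquettes with $w\ne0$, all within distance $B$ of each other. Two of
these are defects of the same replica. Let $X$ be the set of sites
within distance $B$ of a defect that has a second defect of the same
replica within distance $B$. Then $w$ and $\phi[w]$ both vanish outside
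$U\cup X$, and
\begin{equation}
  \E|X|\le2|\Delta|\,c^2(2B+1)^{2d}=O(R^{d-2}B^{2d}).
  \label{eq:X}
\end{equation}

\subsection{The entropic gain}

\begin{lemma}\label{lem:gain}
  $\Ent(n'|n)\le s\,\E|V|+o(R^{d-1})$.
\end{lemma}

\proof Given $n$, the replica $n'$ is determined by three pieces of
data: the set $\Lit$, the restriction $n'_U$, and the list of nonzero
entries of $w$ outside $U$. By (\ref{eq:entlit}) and (\ref{eq:X}), the
first and the last have entropy $o(R^{d-1})$.

For the second, bound the entropy by the cross-entropy with the product
law. Since $-\log\pi(v)=s+\beta(\one[v\ne0]-c)$,
\begin{equation}
  \Ent(n'_U\,|\,\Lit)\le s\,\E|U|+\beta\,\E M,\qquad
  M=\sum_{x\in U}\big(\one[n'_x\ne0]-c\big).
\end{equation}
If the set $U$ were fixed, we would have
$\E\,e^{uM}\le e^{u^2c|\Delta|}$ for $0<u\le1$. The variational
inequality, applied to $n'$ and $\Lit$, therefore gives
\begin{equation}
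  \E M\le\Ent(\Lit)/u+uc|\Delta| .
\end{equation}
With $u=\beta^{-1/2}$ we get $\beta\,\E M=O(R^{d-1}\beta^{-1/2})$.
Finally, $s\,\E|U|\le s\,\E|V|+o(R^{d-1})$ by (\ref{eq:failures}) and
(\ref{eq:UV}). \qed

\subsection{The surface cost}

By lemma~\ref{lem:line}(ii), a strongly kicked segment that ends on
$\Gamma$ vanishes there with probability close to $1/p$. Segments in a
single direction would give the surface cost only up to a factor $d$.
The exact constant comes from a random choice of directions. The marked
sites used below are akin to the independent sets of the triangle
solitaire \cite{SS}.

\begin{lemma}\label{lem:cost}
  $I\ge\kappa\,\E|V|-o(R^{d-1})$.
\end{lemma}

\proof We construct, independently of $a$, a random ordered partition of
$\Delta$ into segments, with one marked site on each segment. The
construction is recursive and applies to any simplex
$\{x\in\N^k:|x|\le r\}$.

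For $k=1$, take a single segment and mark a uniformly chosen site. For
$k\ge2$, choose $y$ uniformly in $\{0,\ldots,r+k-1\}$. Each nonempty
slice $x_k=t<y$ is a simplex of dimension $k-1$ and size $r-t$.
Partition these slices recursively, in order of increasing $t$. Then cut
the remainder $\{x_k\ge y\}$ into segments in direction $k$, order them
lexicographically, and mark the first site of each.

By induction, every site is marked with probability $k/(r+k)$. Indeed,
for a site with $x_k=t$ this probability is
\begin{equation}
  \frac1{r+k}+\frac{r+k-1-t}{r+k}\,\frac{k-1}{r-t+k-1}=\frac k{r+k}.
\end{equation}
For $\Delta$ itself it is $d/(R+d)$. Every segment ends on $\Gamma$.
Every predecessor $x-e_j$ of a site $x$ lies on the same segment, on an
earlier segment, or outside $\N^d$.

Fix the partition and $w$, and reveal the segments in order. Whether a
segment has at least $h$ kicked sites is known before it is revealed.
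Let $L$ be the number of segments that do, and put
$\rho=p/(1+2^{1-h})$. Lemma~\ref{lem:line}(ii), applied successively,
gives
\begin{equation}
  \E_a\big[\one[w\mbox{ neutral}]\,\rho^{L}\big]\le1 .
\end{equation}

Suppose that $w$ is neutral and that a marked site is thick. Every
kicked site $z$ has $|z|\le R$, so the $h$ kicked sites that follow the
marked site belong to its segment. Hence $L$ is at least the number of
marked sites in $V$. Averaging over the partition and using Jensen's
inequality,
\begin{equation}
  \E_a\big[\one[w\mbox{ neutral}]\,\rho^{\,d|V|/(R+d)}\big]\le1 .
\end{equation}
Now apply (\ref{eq:transfer}), with $G=-\infty$ when $w$ is not neutral.
Since $\log\rho=\log p-o(1)$, the lemma follows. \qed

\subsection{The balance}

\noindent\emph{Proof of theorem~\ref{thm:statics}.}\ Combining
(\ref{eq:lower}), (\ref{eq:info}) and lemmas~\ref{lem:gain}
and~\ref{lem:cost}, we obtain
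\begin{equation}
  \max(0,s-\kappa)\,|\Delta|\le\Scav\le(s-\kappa)\,\E|V|+o(R^{d-1}).
  \label{eq:balance}
\end{equation}
As $0\le|V|\le|\Delta|$, this proves (\ref{eq:entropy}). It also shows
that $\E|V|=o(R^d)$ if $\lambda<1$, and that
$\E|\Delta\setminus V|=o(R^d)$ if $\lambda>1$.

Let $\lambda<1$. All active sites lie in $U\cup X$. By
(\ref{eq:failures}), (\ref{eq:UV}) and (\ref{eq:X}), their expected
number is $o(R^d)$. So the spatial average of $q_{\Lambda_R}$ tends to
one.

Let $\lambda>1$. Let $\chi_x$ be the indicator that the segment of
length $B$ in direction $1$ ending at $x$ has at least $h$ kicked sites.
It equals one whenever $x-Be_1\in V$. So the expected number of
$x\in\Lambda_R$ with $\chi_x=0$ is $o(R^d)$.

Consider the sites of $\Lambda_R$ with a given value of $x_1$ modulo
$B$. Their segments are disjoint and can be revealed one after another,
line by line. For fixed $w$, lemma~\ref{lem:line}(ii) shows that
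$\chi_x\eta(\phi_x)$ has conditional mean at most $2^{-h}$. This
variable lies in $[-1,1]$, so Hoeffding's lemma gives, for $u>0$,
\begin{equation}
  \E_a\exp\Big[u\sum_x\big(\chi_x\eta(\phi_x)-2^{-h}\big)
  -u^2|\Delta|/2\Big]\le1 .
\end{equation}
Apply (\ref{eq:transfer}) with $u=R^{-1/2}$ and add the $B$ residue
classes. The result is
\begin{equation}
  \E\sum_{x\in\Lambda_R}\chi_x\eta(\phi_x)
  \le B\big[2^{-h}|\Delta|+O(R^{d-1/2})\big]=o(R^d).
\end{equation}
So the spatial average of $q_{\Lambda_R}$ tends to zero.

It remains to pass from averages to single sites. If $\lambda<1$, take
$R'$ with $R'/\xi\to\lambda'\in(\lambda,1)$. By monotonicity,
$q_{\Lambda_R}(x)\ge q_{\Lambda_{R'}}(x+v)$ for all $v\in\N^d$ with
$|v|\le R'-R$. If $\lambda>1$, take $\lambda'\in(1,\lambda)$ close enough
to $\lambda$ that $R-R'<\lfloor R/(d+1)\rfloor$. Then
$q_{\Lambda_R}(o_R)\le q_{\Lambda_{R'}}(o_R-v)$ for all $v\in\N^d$ with
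$|v|\le R-R'$. In both cases the sites on the right form a positive
fraction of $\Lambda_{R'}$. Averaging over $v$ completes the proof.
\qed

\section{Results: dynamics}
\label{sec:dynamics}

Two questions were raised in \cite{CGV10}: whether the static length is
also the relevant dynamic length, and how the correlation time of the
cavity approaches that of the bulk.

\begin{theorem}\label{thm:dynamics}
  There is a constant $K=K(d,p)$ with the following properties. Set
  \begin{equation}
    t_-=\exp\big(\xi^{d-1}/\beta^K\big),\qquad
    t_+=\exp\big(K\beta\,\xi^{d-1}\big).
  \end{equation}

  (a) $C_\Lambda(t)\to1$, uniformly in $t\le t_-$ and in
  $\Lambda\subset\Z^d$.

  (b) Fix $0<\epsilon\le1$. Then $C_\Lambda(t)\to0$, uniformly in
  $t\ge t_+$ and in the sets $\Lambda$ that contain a simplex of size
  $\lceil(1+\epsilon)\xi\rceil$ centred at the observed site.
\end{theorem}

Both parts include the bulk. Since $\beta\sim\log\xi$,
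\begin{equation}
  \log\tau_{\Z^d}=\xi^{d-1}(\log\xi)^{O(1)},\qquad
  \log\log\tau_{\Z^d}=(d-1)\beta+O(\log\beta).
  \label{eq:activated}
\end{equation}
The same law holds at the centre of $\Lambda_R$ for every
$R\ge(1+\epsilon)\xi$. For $R\le(1-\epsilon)\xi$, on the other hand,
theorem~\ref{thm:statics} gives $C_{\Lambda_R}(\infty)\to1$, so the time
defined in (\ref{eq:tau}) is zero. At the resolution of
(\ref{eq:activated}), \emph{the correlation time jumps to its bulk value,
from below, at the point-to-set length.}

\subsection{Barriers}

For a finite set $W$, let $\|W\|$ be the largest number of lines in a
single coordinate direction that meet $W$. This size is monotone under
inclusion and subadditive under unions. A connected set lies in a cube
with $\|W\|$ sites per side. With $B$ as before, put
\begin{equation}
  m_0=\big\lceil e^{\beta/2d}\big\rceil,\qquad
  m_1=\big\lfloor(cB^d\beta^3)^{-(d-1)}\big\rfloor .
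\end{equation}
Note that $m_1=\xi^{d-1}\beta^{-O(1)}$. The next two lemmas say that a
connected rearrangement must change many plaquettes, and that an
equilibrium configuration does not have enough defects for this.

\begin{lemma}\label{lem:barrier}
  Fix a site $x$ and $m_0\le m\le m_1$. Except with probability
  $e^{-m/2}$ over the coefficients, the following holds. If $\phi$ has
  finite connected support $W\ni x$ with $\|W\|=m$, then $A\phi$ has more
  than $2m/\beta^2$ nonzero entries.
\end{lemma}

\proof The field $w=A\phi$ is supported in the cube of radius $m$ around
$x$, and $\phi=\phi[w]$ vanishes on the faces of that cube. The number of
such $w$ with at most $2m/\beta^2$ nonzero entries is at most
$[p(2m+1)^d]^{2m/\beta^2}=e^{O(m/\beta)}$.

Fix one of them and a direction. Reveal the lines of the cube in that
direction in lexicographic order, site by site. Once a line has an
active site, lemma~\ref{lem:line}(i) shows that it vanishes at its end
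with conditional probability at most $1/2$. So the probability that $m$
lines have active sites, and that all lines vanish at their ends, is at
most $2^{-m}$. The union bound gives
$d\,e^{O(m/\beta)}2^{-m}\le e^{-m/2}$. \qed

\begin{lemma}\label{lem:sparse}
  Fix a site $x$ and $m_0\le m\le m_1$. Except with $\mu$-probability
  $e^{-m/2\beta^2}$, every connected set $W\ni x$ with $\|W\|=m$ touches
  at most $m/\beta^2$ defects.
\end{lemma}

\proof Project the plaquettes touching $W$ along a coordinate direction.
The image has at most $(d+1)m$ points. It is connected in $\Z^{d-1}$ if
diagonal steps are allowed, and it contains the projection of $x$.
Following a walk around a spanning tree, we see that it meets $O(m/B)$
cells of side $B$. These cells form a connected set containing a given
cell. So there are $e^{O(m/B)}$ possibilities for the $d$ sets of cells
together.

Fix one possibility, and consider the blocks whose $d$ projections all
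belong to these sets. They contain every plaquette touching $W$. The
Loomis--Whitney inequality \cite{LW49} states that a finite subset $E$
of $\Z^d$ has $|E|^{d-1}$ at most the product of the sizes of its $d$
coordinate projections. So there are at most $m^{d/(d-1)}$ such blocks.

Their mean number of defects is at most
$cB^dm^{d/(d-1)}\le m/\beta^3$. By Chernoff's bound, they contain more
than $m/\beta^2$ defects with probability at most $e^{-m/\beta^2}$. The
union bound finishes the proof, since $B\ge\beta^8$. \qed

\subsection{Lower bound on the correlation time}

\noindent\emph{Proof of theorem~\ref{thm:dynamics}(a).}\ Put
$t_*=\exp(m_1/\beta^3)$. This exceeds $t_-$ if $K$ is large enough. Let
$x$ be the observed site.

We may replace $\Lambda$ by its intersection with the cube of radius
$r=\lceil2eDt_*\rceil$ around $x$. Indeed, run both dynamics with the
same clocks and the same update variables. They can differ at $x$ before
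time $t_*$ only if the clocks along a path of $r$ adjacent sites leading
to $x$ ring in order. This has probability at most
$(Dt_*)^r/r!\le2^{-r}$. So we assume that $|\Lambda|=O(t_*^d)$.

Consider a cluster $W$ of $\sigma(t)-\sigma(0)$, and let $\phi$ be the
restriction of this difference to $W$. Each nonzero entry of $A\phi$ is
a defect of $\sigma(0)$ or of $\sigma(t)$ that touches $W$. So if
$m_0\le\|W\|\le m_1$, one of three exceptional events must occur: that of
lemma~\ref{lem:barrier}, or that of lemma~\ref{lem:sparse} for
$\sigma(0)$ or for $\sigma(t)$.

Let $m_*=\lfloor m_1/(D+1)\rfloor$. An update merges at most $D$ clusters
and one site. At the first time that some cluster has size above $m_*$,
its size is therefore at most $Dm_*+1\le m_1$. The expected number of
updates up to time $t_*$ is $|\Lambda|t_*$. Given the clocks, the
configuration after each update has law $\mu$. Summing the exceptional
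probabilities over updates, sites and sizes, we find that a cluster of
size above $m_*$ appears before $t_*$ with probability at most
\begin{equation}
  O\big(t_*^{2d+1}m_1\big)\,e^{-m_*/2\beta^2}\to0 .
\end{equation}

Now fix $t\le t_*$. The probability that $x$ belongs at time $t$ to a
cluster of size between $m_0$ and $m_*$ is at most
$3\sum_{m\ge m_0}e^{-m/2\beta^2}$, which tends to zero. By
lemma~\ref{lem:corners}, a smaller cluster containing $x$ requires a
defect of $\sigma(0)$ or $\sigma(t)$ within distance $m_0$ of $x$. This
has probability at most $2c(2m_0+1)^d=O(e^{-\beta/2})$. Hence
$\sigma_x(t)=\sigma_x(0)$ with probability tending to one. \qed

\subsection{Upper bound on the correlation time}

This part combines theorem~\ref{thm:statics} with standard arguments
\cite{Martinelli99,MS06}.

\medskip
\noindent\emph{Proof of theorem~\ref{thm:dynamics}(b).}\ Translate so
that $\Lambda\supset\Lambda_R$ and $x=o_R$, where
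$R=\lceil(1+\epsilon)\xi\rceil$. By the propagation bound above, applied
with $r\to\infty$ at fixed time, it suffices to treat finite $\Lambda$.

Let $\nu$ be the equilibrium law of $\Lambda_R$ under any boundary
condition, and let $\gamma$ be the spectral gap of its dynamics. We use
the canonical path bound \cite{Sinclair92}. Suppose that each pair
$\sigma,\sigma'$ is joined by a path of at most $\ell$ moves. Then
$1/\gamma$ is at most $\ell$ times the maximum, over moves, of the total
weight $\nu(\sigma)\nu(\sigma')$ of the paths using the move divided by
the equilibrium flux through it.

Join $\sigma$ to $\sigma'$ by changing the spins in lexicographic order,
so that $\ell\le|\Lambda_R|$. Suppose a move starts from a hybrid
$\omega$ of the two configurations, and let $\tilde\omega$ be the
complementary hybrid. The move and $\tilde\omega$ determine $\sigma$ and
$\sigma'$. Only $O(R^{d-1})$ plaquettes straddle the front, so
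\begin{equation}
  \nu(\sigma)\nu(\sigma')\le
  e^{O(\beta R^{d-1})}\,\nu(\omega)\nu(\tilde\omega).
\end{equation}
Every move has rate at least $e^{-(d+1)\beta}/p$. Summing over
$\tilde\omega$ shows that $\gamma\ge\gamma_0=e^{-O(\beta R^{d-1})}$,
uniformly in the boundary condition and the coefficients.

Let $P_t$ be the semigroup of the dynamics in $\Lambda$ and
${\cal E}_\Lambda$ its Dirichlet form. Let $\Pi$ be the conditional
expectation given the spins outside $\Lambda_R$. For $f=f_k$, which has
unit norm in $L^2(\mu)$,
\begin{equation}
  \|(1-\Pi)P_tf\|^2\le\frac{{\cal E}_{\Lambda_R}(P_tf)}{\gamma_0}
  \le\frac{{\cal E}_\Lambda(P_tf)}{\gamma_0}\le\frac1{\gamma_0t}.
\end{equation}
The last step is the spectral theorem. It follows that
$\langle f,P_tf\rangle\le\|\Pi f\|+(\gamma_0t)^{-1/2}$. Averaging over $k$
and the coefficients, and using (\ref{eq:overlap}),
\begin{equation}
  C_\Lambda(t)\le\sqrt{q_{\Lambda_R}(o_R)}+(\gamma_0t)^{-1/2}.
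\end{equation}
The first term tends to zero by theorem~\ref{thm:statics}. The second
tends to zero for $t\ge t_+$ if $K$ is large enough. \qed

The path argument works for any bounded finite-range interaction. So
$d-1$ is the largest value that the exponent $\psi$ can take, and
theorem~\ref{thm:dynamics}(a) shows that a single Hamiltonian attains
it.

\section{Conclusions}
\label{sec:conclusions}

The model (\ref{eq:model}) has an analytic free energy and no spin--spin
correlations, yet under ABCs it follows the sharp mosaic scenario. A
simplex rearranges when its entropy exceeds a surface cost of $\log p$
per site of its slanted face, and it then rearranges almost everywhere.
The overlap tends to a step, which is the limit of an infinite exponent
in the compressed exponential of \cite{BBCGV08,CGV10}. The same length
fixes the correlation time of the bulk. In $d=2$ the result is the
Adam--Gibbs relation $\log\tau\sim1/s$ \cite{AG65}, up to logarithmic
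factors.

Several limits should be kept in mind. The model has quenched disorder
and no transition at positive temperature, and the theorems do not say
which theory describes real liquids. The exact prefactor of the length
is proved for simplices only. The bounds on $\log\tau$ differ by powers
of $\log\xi$, so they do not decide whether a cavity somewhat larger
than $\xi$ is slower than the bulk on a finer scale. Closing that gap,
and finding a model without quenched disorder that behaves in the same
way, remain open.

\end{document}
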